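\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{problem*}{Problem 1.100A/B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Pseudoconvex cross-sections]{Cross-sections of complex curves by pseudoconvex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a domain in $\cc^2$ can be made strictly pseudoconvex without changing how it meets a given complex curve. It follows that a knot is cut from a complex line by a strictly pseudoconvex sphere if and only if it is the equator of an unknotted two-sphere with a quasipositive hemisphere. We also find a transverse link in a strictly pseudoconvex hypersurface of $\cc^2$ that bounds a surface attaining the slice-Bennequin bound, but no complex curve of the same Euler characteristic.
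\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma\subset\cc^2$ be a smooth, properly embedded complex curve, and let $\Omega$ be a compact connected domain whose boundary is smooth and transverse to $\Sigma$. We call the link $\Sigma\cap\partial\Omega$ a \textbf{cross-section} of $\Sigma$. Rudolph \cite{rudolph} and Boileau--Orevkov \cite{bo} identified the cross-sections that come from balls. They are the quasipositive links, whether the ball is required to be round or only strictly pseudoconvex. These theorems treat one cross-section at a time, and Kirby's list asks how two of them constrain each other.

\begin{problem*}[\cite{kirby}]
A smooth algebraic curve meets two concentric spheres in an inner link $L$ and an outer link $L'$.

\textbf{\upshape(A)} Is the Seifert genus of $L$ at most that of $L'$?

\textbf{\upshape(B)} If $L'$ is an unlink, must $L$ be one?
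\end{problem*}

Hayden \cite{hayden} answered both questions in the negative, but some monotonicity survives. If $L$ and $L'$ are knots of equal slice genus, the curve between them is a ribbon concordance. In that case (A) holds by Zemke \cite{zemke} and (B) holds by Gordon \cite{gordon}.

We solve the nesting problem for pseudoconvex hypersurfaces. A \textbf{Stein pair} $(W,S)$ consists of a compact Stein domain $W$ of complex dimension two and a nonempty curve $S=\{F=0\}$ transverse to $\partial W$. Here $F$ is holomorphic near $W$ and $dF\ne0$ along $S$.

\begin{thmx}\label{thm:h}
Suppose that $S=\Sigma\cap\Omega$ is nonempty. The following are equivalent.
\begin{enumerate}
\item The domain $\Omega$ is isotopic to a strictly pseudoconvex domain, through domains with boundary transverse to $\Sigma$.
\item Some complex structure $J_0$ makes $(\Omega,S)$ a Stein pair, and $J_0$ is homotopic to the standard structure through almost complex structures for which the oriented surface $S$ is a complex curve.
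\end{enumerate}
\end{thmx}

So if one piece of complex curve embeds smoothly in another, together with its ambient domain, then only a homotopy condition can prevent it from being cut out pseudoconvexly. The shape of the region between the two boundaries plays no role. When $\Omega$ is a ball, the homotopy condition is the vanishing of one class in $H^1(S;\zz)$. Without the curve, Theorem~\ref{thm:h} is due to Gompf \cite{gompf}, building on Eliashberg \cite{el-stein}. Our proof follows their strategy, and the additional work lies in keeping control of the intersection with $\Sigma$.

Call a surface in $B^4$ \textbf{quasipositive} if it is isotopic to a piece of a smooth algebraic curve. Theorem~\ref{thm:h} lets us characterize the knots that are cross-sections of the simplest curve.

\begin{thmx}\label{thm:line}
A knot $K$ is the intersection of a complex line with the boundary of a strictly pseudoconvex ball in $\cc^2$ if and only if $K$ is the equator of an unknotted two-sphere in $S^4$ with a quasipositive hemisphere. Such knots exist in every Seifert genus, and every Lagrangian slice knot is a companion of one.
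\end{thmx}

Large round spheres meet the line in the unknot. Hence, once the inner sphere is only pseudoconvex, both parts of Problem 1.100 fail for slice knots, where they hold for round spheres. The simplest example is $m(9_{46})$. By Chantraine \cite{chantraine}, its Lagrangian concordance from the standard unknot cannot be reversed. Reversals after stabilization were constructed by Dimitroglou Rizell and Golovko \cite{drg}.

Theorem~\ref{thm:h} takes a Stein pair as input, so one would like to recognize which links bound complex curves. The proposed criterion in $S^3$ is equality in the slice-Bennequin inequality \cite[Problem 1.70]{k3}. Iida and Suzuki \cite{is} proved it, for smooth link types, when the equality is attained by a Seifert surface. Breen and Zupan \cite{bz} proved it for star-shaped ribbon disks, and they conjecture that it holds for each transverse representative of a slice knot. We show that the transverse form of the criterion fails for other pseudoconvex hypersurfaces in $\cc^2$.

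\begin{thmx}\label{thm:sharp}
Let $W=\{(\log|z|)^2+(\log|w|)^2\le1\}\subset\cc^2$. There is a three-component transverse link $T\subset\partial W$ with the following properties.
\begin{enumerate}
\item It is smoothly isotopic to the boundary of a complex curve in $W$.
\item It bounds a smooth surface of Euler characteristic $1$ that attains equality in the slice-Bennequin inequality.
\item No link transversely isotopic to $T$ bounds a complex or symplectic surface of Euler characteristic $1$ in $W$.
\end{enumerate}
\end{thmx}

Section~\ref{sec:top} supplies the smooth examples behind Theorem~\ref{thm:line}. In \S\ref{sec:stein} we recall what we need about Stein handles and prove Theorems~\ref{thm:h} and~\ref{thm:line}. Theorem~\ref{thm:sharp} is proved in \S\ref{sec:sharp}.

\begin{rem*}
We do not settle Problem 1.70 itself. The hypersurface in Theorem~\ref{thm:sharp} is a three-torus, and the conclusion concerns one transverse representative and one Euler characteristic. We know of no analogous example in $S^3$.
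\end{rem*}

\section{The topological construction}\label{sec:top}

Fix a complex line $\ell\subset\cc^2$. We call a disk $D\subset B^4$ \textbf{rectifiable} if there is an orientation-preserving smooth embedding $f\colon B^4\to\cc^2$ with $f^{-1}(\ell)=D$. Adding a point at infinity turns $\ell$ into an unknotted sphere in $S^4$, and the complement of a smooth ball in $S^4$ is a ball. So $D$ is rectifiable exactly when it is a hemisphere of an unknotted two-sphere. The following source of examples is classical \cite{th,sumners}.

\begin{observation}\label{obs}
Let $P\subset S^3$ be a genus one Seifert surface containing curves $a$ and $b$ that meet once. Suppose both are slice knots on which $P$ induces the zero framing. Then compressing $P$ along a slice disk for $a$ yields a rectifiable disk $D_a$.
\end{observation}

\begin{proof}
Thicken $P$ to $P\times[-1,1]$ in a bicollar of the equator of $S^4$. Use the slice disks to attach three-dimensional $2$-handles along $a\times\{-1\}$ in the lower ball and along $b\times\{1\}$ in the upper ball. Since $a$ and $b$ meet once, the result is a three-ball. Its boundary meets the lower ball in $D_a$.
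\end{proof}

\begin{example}\label{ex}
The knot $R=m(9_{46})$ is a pretzel knot with columns of $3$, $-3$ and $-3$ half-twists. Its usual Seifert surface consists of two disks and three bands. Let $a$ run over the first two bands, and let $b$ run over the first and third. These are zero-framed unknots that meet once, so the disk $D_a$ is rectifiable.

This disk is obtained by attaching the third band to two disks bounded by an unlink. It has a Lagrangian realization, in which that band is a surgery along a Legendrian arc; see \cite{chantraine} and \cite[\S1.1]{drg}. A Lagrangian disk can be perturbed to a symplectic disk with transverse boundary \cite{el-knots}, and such a disk is quasipositive \cite{bo,rudolph}. So $D_a$ is both rectifiable and quasipositive. Both properties pass to boundary connected sums, and the sum of $n$ copies of $R$ has Seifert genus $n$.

Now let $J$ be a Lagrangian slice knot. It has a Legendrian representative with $tb=-1$. Tying this representative into the Legendrian arc ties the third band into $J$ with zero framing. We obtain a Lagrangian disk bounded by a satellite of $J$. The curve $a$ is unchanged, and $b$ becomes a zero-framed copy of $J$. By Observation~\ref{obs}, this disk is again rectifiable and quasipositive.
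\end{example}

\section{Stein pairs and ambient handles}\label{sec:stein}

\subsection{Background}
We abbreviate ``strictly plurisubharmonic'' to \emph{spsh}. An spsh Morse function $\psi$ on a complex surface defines a Liouville form $\lambda=-d^c\psi$. The Liouville field is the gradient of $\psi$, the critical points have index at most two, and their stable manifolds are isotropic \cite{ce}. We use three further results.

\smallskip
\noindent\textbf{(H1)} (Eliashberg \cite{el-stein}; see \cite[Chapter 8]{ce}.) Let $X\subset\cc^2$ be compact and strictly pseudoconvex. Let $\Delta$ be a totally real disk of dimension $k\le2$, attached transversely to $X$ from outside along an isotropic sphere, with $iT\Delta\subset T\partial X$ along $\partial\Delta$. Then, inside any neighborhood of $\Delta$, one can attach a $k$-handle with core $\Delta$ so that the result is strictly pseudoconvex.

\smallskip
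\noindent\textbf{(H2)} (Gromov; see \cite[\S19.4]{em}.) Let $\Delta\subset\cc^2$ be an embedded two-disk that is totally real near its boundary. Suppose its tangent plane field is homotopic rel boundary to a field of totally real planes. Then a $C^0$-small isotopy, fixed near the boundary, makes $\Delta$ totally real.

\smallskip
\noindent\textbf{(H3)} (Eliashberg \cite{el-20}; see \cite[\S4.9]{geiges}.) Two tight contact structures on $S^2\times[0,1]$ that agree near the boundary are isotopic rel boundary.

\smallskip
A loop of oriented plane fields on an oriented three-manifold $Y$ has a \textbf{degree class} in $H^1(Y;\zz)$. To evaluate it on a closed curve $\gamma$, trivialize $TY$ along $\gamma$ and take the degree of the resulting Gauss map $\gamma\times S^1\to S^2$. This is half the Euler number of the plane bundle over $\gamma\times S^1$. The loop is null-homotopic over $\gamma$ exactly when this number vanishes.

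\begin{lemma}\label{lem:loop}
Let $Q$ be an embedded sphere in a tight contact three-manifold $(Y,\xi)$, and let $n\in\zz$. There is a loop of contact structures based at $\xi$, and constant outside a neighborhood of $Q$, whose degree class is Poincar\'e dual to $n[Q]$.
\end{lemma}

\begin{proof}
For a unit vector $u\in\rr^3$, put
\[
\alpha_u=\langle u,v\rangle\,dt+\langle u\times v,dv\rangle,\qquad (v,t)\in S^2\times\rr.
\]
By Giroux's theory of convex surfaces \cite{giroux}, after a small isotopy $Q$ has a neighborhood contactomorphic to $(S^2\times\rr,\ker\alpha_{e_3})$. Choose $u\colon\rr\times[0,1]\to S^2$ of degree $\pm n$, equal to $e_3$ outside a compact subset of $\rr\times(0,1)$. For large $L$, the forms $\alpha_{u(t/L,\sigma)}$ are contact for all $\sigma\in[0,1]$.

Trivialize $T(S^2\times\rr)$ by sending $\partial_t$ to $v$. The normal to $\ker\alpha_u$ is then $\langle u,v\rangle v+u\times v$, which is $u$ rotated a quarter turn about $v$. So along each line $\{v\}\times\rr$, the Gauss map of the loop has the same degree as $u$.
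\end{proof}

\subsection{Handle decompositions relative to a curve}
Let $S_0$ be a compact Riemann surface with no closed component. A \textbf{tube} over $S_0$ is a domain
\[
\{(p,w)\in S_0\times\cc:\ |w|^2+g(p)\le1\},
\]
where $g\colon S_0\to[0,1]$ is strictly subharmonic and $g^{-1}(1)=\partial S_0$ is a regular level set. Tubes are strictly pseudoconvex. The allowed functions $g$ form a nonempty convex set.

The next lemma builds a Stein pair from a tube, using handles that avoid the curve.

\begin{lemma}\label{lem:psi}
Let $(W,S)$ be a Stein pair. After an isotopy of $\partial W$ through hypersurfaces transverse to the curve, we have $W=\{\psi\le0\}$ for an spsh function $\psi$ with a regular value $b<0$ such that:
\begin{enumerate}
\item the set $\{\psi\le b\}$ is a tube over $S_0=S\cap\{\psi\le b\}$, in holomorphic coordinates defined near $S_0\times\{|w|\le1\}$;
\item on $\{\psi\ge b\}$, the function $\psi$ is Morse, it has no critical point on $S$, and its Liouville field is tangent to $S$.
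\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $W$ slightly to a Stein domain $\{\phi\le1\}$, where $\phi$ is spsh and $W=\{\phi\le0\}$. We keep the name $S$ for the extended curve. After rescaling, neither $\phi$ nor $\phi|_S$ has a critical value in $[-1,1]$.

By the Docquier--Grauert theorem \cite{forstneric}, a neighborhood of $S$ has a holomorphic retraction $p$ onto $S$. Then $p$ and $w=F$ give product coordinates near $S$. Write $\phi_S=\phi\circ p$. On the collar $C=\{|\phi|\le1\}$, choose a vector field $V$ with $V\phi>0$ that satisfies $Vw=0$ and $V\phi_S>0$ near $S$. Set
\[
c=2+\max|\phi|,\qquad b=-2c-2,\qquad k(t)=b+(\tfrac12-b)\,t.
\]
Note that $k(t)\le t-\frac12$ for $t\le1$.

Choose $0<\delta<1$ so small that the coordinates and the conditions on $V$ hold on $N=\{|F|\le\delta\}$, and $|k(\phi_S)-k(\phi)|<\frac1{10}$ there. Next choose $0<\epsilon<\frac1{10}$ so small that the function
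\[
\psi_1=\phi+\epsilon\log|F|^2
\]
satisfies $|\psi_1-\phi|<\frac1{10}$ where $|F|\ge\delta/2$, and $V\psi_1>0$ on $C\setminus S$. The latter is possible because $V\log|F|$ vanishes on $N$. On $N$ define
\[
u=\epsilon\log|w|-c,\qquad v=k(\phi_S),\qquad \theta=\tfrac\epsilon2\log\big(e^{2u/\epsilon}+e^{2v/\epsilon}\big).
\]
The function $\psi_1$ is spsh off $S$. The function $\theta$ is smooth and spsh on all of $N$, and $V\theta>0$ on $N\cap C$. Moreover
\[
\max(u,v)\le\theta\le\max(u,v)+\tfrac1{20},\qquad\text{so}\qquad\theta<\phi-\tfrac7{20}.
\]
In particular $\psi_1>\theta+\frac14$ where $\delta/2\le|w|\le\delta$.

Take a regularized maximum that exceeds the true one by at most $\frac1{10}$, and equals it when the arguments differ by at least $\frac1{10}$. Let $\psi$ be the regularized maximum of $\theta$ and $\psi_1$ on $N$, and let $\psi=\psi_1$ elsewhere. Then $\psi$ is smooth and spsh, it equals $\theta$ near $S$, and $V\psi>0$ on $C$.

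The estimates above give $\psi<0$ on $\{\phi\le-1\}$. On $\{\phi=1\}$ we have $\psi>0$, since there $\psi\ge v>\frac25$ in $N$ and $\psi>\frac9{10}$ outside $N$. So $\{\psi=0\}$ meets each trajectory of $V$ in $C$ once, transversely. As $V$ is tangent to $S$, this gives the required isotopy of $\partial W$.

Where $|F|\ge\delta/2$, both $\psi$ and (where defined) $\theta$ exceed $b$. Where $\theta\le b$, we have
\[
\psi_1=\phi+2(u+c)\le1+2\theta+2c\le\theta-1.
\]
Hence $\{\psi\le b\}=\{\theta\le b\}$, and $\psi=\theta$ near this set. After rescaling $w$, it is the tube with $g=e^{2(v-b)/\epsilon}$. This proves (1).

On $S$ we have $\psi=k(\phi)$, which has no critical value in $[b,0]$. Near $S$, the function $\psi$ is invariant under rotations of $w$. Its gradient is therefore tangent to their fixed set $S$. A small perturbation away from $S$ and the tube makes $\psi$ Morse on $\{\psi\ge b\}$, which proves (2).
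\end{proof}

\subsection{Construction of pseudoconvex domains}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Assume (1). The isotopy extends to an ambient isotopy $h_t$ that preserves $\Sigma$. The structures $h_t^*i$ then verify (2).

Now assume (2). Write $W$ for $\Omega$ with the structure $J_0$, let $f\colon W\to\cc^2$ be the inclusion, and let $J_t$ be the given path from $J_0$ to $J_1=f^*i$. We will change $f$ by isotopies through embeddings with $f^{-1}(\Sigma)=S$, extending the path $J_t$ accordingly each time.

Apply Lemma~\ref{lem:psi}. Let $W_0$ be the union of the tube and a small sublevel ball around each local minimum of $\psi$ outside it. Add to $\lambda$ a small generic exact form, supported away from $W_0$, $S$ and the critical points. This leaves $\omega=d\lambda$ unchanged, and it arranges that trajectories between critical points outside the tube raise the index \cite[Chapter 12]{ce}.

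The stable manifolds of the index one points are then arcs attached to $W_0$. Attach thin Weinstein $1$-handles along them to form $W_1$. Put $Y=\partial W_1$ and $\xi_0=\ker\lambda|_Y$. The stable manifolds of the index two points give disjoint Lagrangian disks $\Delta_j$, attached to $W_1$ along Legendrian circles.

The curve $S$ is invariant under the flow and contains no critical point outside $W_0$. So the arcs and disks all miss $S$, and the backward flow shrinks $W$ to a regular neighborhood of $W_1\cup\bigcup\Delta_j$ while preserving $S$. We realize these pieces in $\cc^2$ one after another.

\smallskip
\emph{Step 1: the domain $W_0$.}
Write $j_t=J_t|_{S_0}$. A neighborhood of $f(S_0)$ has holomorphic product coordinates modeled on $(S_0,j_1)\times\cc$. We may multiply the normal coordinate by a nowhere vanishing holomorphic function in any homotopy class, and we may rescale it. By uniqueness of tubular neighborhoods, we can therefore isotope $f$ so that
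\[
f^*i=j_1\oplus i\quad\text{on}\quad U=S_0\times\{|w|\le1\}.
\]

The paths $J_t$ and $j_t\oplus i$ on $U$ now have the same endpoints. Along $S_0$, both consist of structures that preserve $TS$ and its orientation. At each point, such structures form a contractible space. Since $U$ retracts to $S_0$, we may deform the path $J_t$ rel endpoints so that it equals $j_t\oplus i$ on $U$.

Choose a smooth family of tubes over $(S_0,j_t)$, starting with the given one. Choose an isotopy $\kappa_t$ of $(W,S)$ that carries the initial tube to them. Replace $J_t$ by $\kappa_t^*J_t$ and $f$ by $f\circ\kappa_1$.

The complex tangencies of $J_t$ on the boundary of the tube now form a path of contact structures transverse to the link $\partial S_0$. By Gray's theorem and the isotopy extension theorem for transverse links, an isotopy preserving $\partial S_0$ makes this path constant. Extend that isotopy to $(W,S)$, and again pull back $J_t$ and $f$.

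Near each remaining local minimum we can isotope $f$ to be holomorphic. The space of linear complex structures on the oriented vector space $\rr^4$ is homotopy equivalent to $S^2$, so we can also make $J_t$ constant there. We take the balls of $W_0$ inside these neighborhoods.

At this point $X_0=f(W_0)$ is strictly pseudoconvex, and all the $J_t$ have the same complex tangencies along $\partial W_0$.

\smallskip
\emph{Step 2: the $1$-handles.}
The images of the arcs are totally real and miss $\Sigma$. After adjusting their ends, apply (H1). It gives a strictly pseudoconvex domain $X_1$, obtained from $X_0$ by attaching $1$-handles that miss $\Sigma$. An isotopy of $f$ supported near the arcs achieves $f(W_1)=X_1$.

Write $Y$ as the union of a subset $Y_0\subset\partial W_0$ and one neck $S^2\times[0,1]$ for each handle. Change $J_0$ near the necks, through $\omega$-tame structures, so that its complex tangencies along $Y$ are $\xi_0$. Absorb this change into the path $J_t$. The Lagrangian disks $\Delta_j$ remain totally real for $J_0$.

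Let $\eta_t$ denote the complex tangencies of $J_t$ along $Y$. Then $\eta_0=\xi_0$ and $\eta_1$ are tight contact structures, and $\eta_t$ is constant on $Y_0$. By (H3), there is a path of contact structures $\xi_t$ from $\eta_0$ to $\eta_1$ that is constant on $Y_0$.

The paths $\xi_t$ and $\eta_t$ together form a loop of plane fields. Its degree class vanishes on $Y_0$, so it is an integer combination of the classes dual to the spheres in the necks. By Lemma~\ref{lem:loop}, we can append loops to $\xi_t$, supported in the necks, so that the degree class becomes zero.

Apply Gray's theorem to $\xi_t$. Extend the resulting isotopy to $W$, with support away from $S$, and pull back $J_t$ and $f$. Now $f\colon(Y,\xi_0)\to\partial X_1$ is a contactomorphism, and $\eta_t$ is a loop based at $\xi_0$ with vanishing degree class.

\smallskip
\emph{Step 3: the $2$-handles.}
Fix $\Delta=\Delta_j$ and put $\gamma=\partial\Delta$. The circle $f(\gamma)$ is Legendrian in $\partial X_1$. Tilt $f(\Delta)$ along it, keeping $f|_Y$ fixed, so that the boundary condition in (H1) holds.

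The loop $\eta_t$ is null-homotopic over $\gamma$. So we may deform $J_t$ rel endpoints until $\eta_t=\xi_0$ along $\gamma$ for all $t$. Then $J_t(T\gamma)$ lies in $TY$, whereas $T\Delta\cap TY=T\gamma$. Hence $T\Delta$ is totally real along $\gamma$ for every $J_t$.

Choose automorphisms $\Phi_t$ of $TW|_\Delta$ with $\Phi_1=\mathrm{id}$ and $\Phi_tJ_t=J_1\Phi_t$. The planes $\Phi_t(T\Delta)$ form a homotopy from $T\Delta$ to the $J_1$-totally real field $\Phi_0(T\Delta)$. They are totally real along $\gamma$ at all times, so the homotopy can be made constant near $\gamma$.

By (H2), a $C^0$-small isotopy rel boundary makes $f(\Delta)$ totally real. The resulting disks are still disjoint from $\Sigma$, from each other, and from the interior of $X_1$. By (H1), we can attach thin $2$-handles along them to obtain a strictly pseudoconvex domain $X_2$ with $X_2\cap\Sigma=X_1\cap\Sigma$.

Both $X_2$ and $f(W)$ are regular neighborhoods of $f(W_1\cup\bigcup\Delta_j)$. Their intersections with $\Sigma$ differ by a collar. They are therefore isotopic through domains with boundary transverse to $\Sigma$, which proves (1).
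\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Suppose that $\Omega$ is a strictly pseudoconvex ball and that $K=\ell\cap\partial\Omega$ is a knot. Then $\ell\cap\Omega$ is a compact planar surface with connected boundary, so it is a disk. It is rectifiable by definition, and it is quasipositive by \cite{bo,rudolph}.

Conversely, let $D\subset B^4$ be a rectifiable piece of algebraic curve with boundary $K$, and choose $f\colon B^4\to\cc^2$ with $f^{-1}(\ell)=D$. Composing with complex conjugation if necessary, we may assume that $f$ preserves the orientations of both $B^4$ and $D$. The pair $(B^4,D)$ is a Stein pair, so it remains to check the homotopy condition in Theorem~\ref{thm:h}.

Along $D$, the two complex structures are homotopic through structures that preserve $TD$. By Lemma~\ref{lem:psi}, $B^4$ is obtained from $D$, up to homotopy, by attaching cells of dimension at most two. So the only obstruction to extending the homotopy lies in
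\[
H^2\big(B^4,D;\pi_2(S^2)\big)\cong H^1(D;\zz)=0.
\]
Theorem~\ref{thm:h} now isotopes $f(B^4)$ to a strictly pseudoconvex ball whose boundary meets $\ell$ in $K$. The last sentence of the theorem follows from Example~\ref{ex}.
\end{proof}

For any Stein pair $(B^4,S)$, the same argument places the obstruction in $H^1(S;\zz)$, as stated in \S\ref{sec:intro}.

\section{A sharp link without a sharp complex curve}\label{sec:sharp}

Write $z=e^{p+ix}$ and $w=e^{q+is}$. The domain in Theorem~\ref{thm:sharp} is $W=\{p^2+q^2\le1\}$, with Liouville form $p\,dx+q\,ds$ and symplectic form $\omega=dp\wedge dx+dq\wedge ds$. On the boundary put $(p,q)=(\cos\theta,\sin\theta)$, so that the contact structure is
\[
\xi=\ker(\cos\theta\,dx+\sin\theta\,ds).
\]
We have $W=S^1_x\times M$, where $M$ is a solid torus whose boundary has coordinates $(s,\theta)$.

Suppose a positively transverse link $T$ bounds an oriented surface $G\subset W$ without closed components. Let $sl(T,G)$ be the self-intersection number of $G$, with the boundary pushed off along $\partial_\theta\in\xi$. The \textbf{slice-Bennequin inequality} \cite{am,lm} states that
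\[
sl(T,G)\le-\chi(G).
\]
The outward normal and $\partial_\theta$ form a complex frame along $\partial W$ of determinant one in logarithmic coordinates. By the adjunction formula, symplectic surfaces therefore attain equality.

\subsection{The link}
Let $a_+=(2,0)$ and $a_-=(1,\pi)$ in $\partial M$. The circles $T_\pm=S^1_x\times\{a_\pm\}$, oriented by $\pm\partial_x$, are positively transverse.

Let $\gamma\subset\partial M$ be the closed curve obtained by rounding the corners of the polygonal path through
\[
(0,-\tfrac\pi4),\quad(1,\tfrac{5\pi}4),\quad(2,-\tfrac\pi4),\quad(3,\tfrac{5\pi}4),\quad(0,\tfrac{7\pi}4).
\]
It is an embedded meridian of $M$ that zigzags around $a_-$ and $a_+$. It crosses $\theta=\frac\pi2$ three times with $s$ increasing, and it crosses $\theta=\frac{3\pi}2$ once with $s$ decreasing. So it satisfies
\begin{equation}\label{eq:cross}
\sin\theta\,\dot s>0\quad\text{wherever}\quad\cos\theta=0.
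\end{equation}

Any meridian satisfying \eqref{eq:cross} lifts to a positively transverse knot on which $x$ is real-valued. Indeed, take $\dot x=\rho\cos\theta$, where $\rho$ is a large positive function chosen so that $\dot x$ has integral zero. The set of such lifts is convex, so families of curves lift as well. Let $T_0$ be a lift of $\gamma$, and set $T=T_0\cup T_+\cup T_-$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The smooth surface.}
The complex disk $D=\{(e^\zeta,e^{-i\zeta}):|\zeta|\le1\}$ is given by $(x,s)=(q,-p)$. It is disjoint from the complex annulus $\{w=-1\}$. Its boundary is a lift of the meridian $\gamma'=\{s=-\cos\theta\}$.

Isotope $\gamma$ to $\gamma'$ in $\partial M$, carrying $a_\pm$ along. The complement of $\gamma'$ is connected, so we can then move $a_+$ and $a_-$ within it to $(\pi,0)$ and $(\pi,\pi)$. Multiplying by $S^1_x$ and interpolating the $x$-coordinate of $T_0$, we see that $T$ is smoothly isotopic to the boundary of $D\cup\{w=-1\}$. This proves (1).

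Extend these isotopies over $W$ in the same way, and pull back the complex curve. The result is a surface $G$ with $\partial G=T$. It is the disjoint union of a disk and an annulus $S^1_x\times\tau$, where $\tau\subset M$ is an arc. The annulus contributes zero to $sl(T,G)$, because $\tau$ can be pushed off itself in $M$.

To find the contribution of the disk, ignore $T_\pm$. Straighten the first three edges of $\gamma$ by a linear homotopy of $\theta$. This preserves \eqref{eq:cross}, and at the end $\theta$ parametrizes the curve. For curves parametrized by $\theta$, transversality is a convex condition on $(x,s)$. So $T_0$ is transversely isotopic to $\partial D$.

Since $\pi_2(W)=0$, all disks bounded by $T_0$ have the same self-intersection number. It equals $sl(\partial D,D)=-1$. Thus $sl(T,G)=-1=-\chi(G)$, which proves (2).

\smallskip
\emph{Reduction to a loop in a punctured annulus.}
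Suppose that a link transversely isotopic to $T$ bounds a symplectic surface with $\chi=1$. The surface has no closed component, since $\omega$ is exact. In $H_1(W)$ we have $[T_0]=0$ and $[T_+]=-[T_-]\ne0$, so $T_+$ and $T_-$ lie on the same component. The surface therefore consists of an annulus and a disk.

A transverse isotopy can be traced out by symplectic cylinders in the symplectization \cite[\S2]{eg}. So we obtain a disjoint symplectic annulus $A$ and disk in $((\cc^*)^2,\omega)$ that agree with the radial cylinders over $T$ outside a compact set. In particular, the ends of $A$ are horizontal, meaning that $w$ is constant on each. Any sufficiently distant radial translate of $T_0$ is null-homotopic in the complement of $A$.

For large $r$, collapse the boundary of the region $\{|p|,|q|\le r\}$ along its characteristic circles. This gives $S^2\times S^2$ with factors of equal area, and $A$ closes up to a symplectic sphere in the horizontal class. Choose a compatible almost complex structure that makes this sphere holomorphic and equals the product structure outside a compact subset of $\{|p|,|q|<r\}$.

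By Gromov \cite[\S2.4]{gromov}, the holomorphic spheres in the horizontal class form a smooth fibration. Each fiber meets each of the holomorphic spheres $\{p=\pm r\}$ once, transversely. The fibers near $\{q=\pm r\}$ are the standard ones.

Send each fiber to its intersection with $\{p=r\}$. This defines a map $\Pi$ from the complement of $A$ and $\{q=\pm r\}$ to the cylinder with coordinates $(s,q)$, punctured at $(2,0)$. The map $\Pi$ is the standard projection on $\{p=r\}$ and on $\{|q|\ge r'\}$, for some $r'<r$. On $\{p=-r\}$ it is a diffeomorphism $h$ of the cylinder that is the identity on $\{|q|\ge r'\}$ and sends $(1,0)$ to $(2,0)$.

Push $T_0$ radially out to the boundary of $\{|p|\le r,\ |q|\le r'\}$, and apply $\Pi$. The resulting loop $\beta$ is null-homotopic in the punctured cylinder. It is obtained from the projection of $\gamma$ by applying $h$ to the portions on the side $p<0$.

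\smallskip
\emph{The loop is essential.}
After an isotopy fixing $(1,0)$ and $\{|q|\ge r'\}$, we may assume that $h$ preserves the circle $q=0$. The curve $\gamma$ passes from the top of the cylinder to the bottom exactly once on the side $p<0$. Since $\beta$ is null-homotopic in the unpunctured cylinder, $h$ has no Dehn twist there. Hence $h$ lifts to a map of the strip $s\in\rr$ that is the identity near both edges. This lift sends $(1,0)$ to $(2+2\pi m,0)$ for some $m\in\zz$.

The lifted punctures cut the line $q=0$ into intervals $I_j$, where $I_j$ has right endpoint $2+2\pi j$. The punctured strip deformation retracts to a graph with two vertices and one edge for each $I_j$. The curve $\gamma$ crosses $q=0$ six times, and the lift of $\beta$ crosses the intervals as follows.
\[
\begin{array}{c|cccccc}
s & 1/6 & 5/6 & 7/6 & 11/6 & 13/6 & 17/6\\ \hline
\text{sign of }p & + & - & - & + & + & -\\
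\text{interval} & I_0 & I_m & I_{m+1} & I_0 & I_1 & I_{m+1}
\end{array}
\]
So $\beta$ is null-homotopic only if the cyclic word
\[
(0,\ m,\ m+1,\ 0,\ 1,\ m+1)
\]
reduces to the empty word by cancelling adjacent equal letters. For $m=0$ it reduces to $(1,0)$, and for $m=-1$ it reduces to $(-1,1)$. For every other $m$ it is already reduced. This contradiction proves (3).
\end{proof}

\end{document}
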